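\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\gerX}{\mathfrak{X}}
\newcommand{\gerY}{\mathfrak{Y}}
\newcommand{\Xrig}{\mathfrak{X}_{\mathrm{rig}}}
\newcommand{\Yrig}{\mathfrak{Y}_{\mathrm{rig}}}
\newcommand{\pirig}{\pi_{\mathrm{rig}}}
\newcommand{\srig}{\mathfrak{s}_{\mathrm{rig}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spm}{Spm}

\begin{document}

\title[The canonical section]{The canonical subgroup: a norm and a limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11F85, 11F33; Secondary 11G18, 14G22}
\keywords{Canonical subgroup, Shimura curve, rigid geometry.}
\maketitle

\section{Introduction}

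\noindent Among the $p+1$ subgroups of order $p$ of an elliptic curve over a $p$-adic field, one stands out, provided the curve is not too supersingular. This is the canonical subgroup, a lift of the kernel of Frobenius. Katz and Lubin \cite[Thms.~3.1, 3.10.7]{Katz} located it by means of the formal group, whenever the Hasse invariant has valuation less than $p/(p+1)$. The exact value of this bound matters for the analytic continuation of overconvergent modular forms \cite{Buzzard}.

Goren and Kassaei \cite{GK1} showed that no group is needed. They regard the canonical subgroup as a partial section to a finite flat morphism of curves, obtain it from the shape of the special fibre, and prove that its domain cannot be enlarged. They construct one section over the ordinary locus by Hensel's lemma, and another over the supersingular annuli by rescaling and reducing a normal form of the morphism. The two are glued using an overconvergence theorem and a uniqueness statement. Maximality is deduced from the classification of connected affinoids in a disc and a second reduction.

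Two later treatments are close to ours. For Hilbert modular varieties, Goren and Kassaei \cite{GK2} avoid the gluing. They use valuations to split off an open and closed part of the preimage of the expected domain. That this part has degree one is seen over the ordinary locus, where a section has first been lifted, and is propagated by connectedness. Vonk \cite[Thm.~F]{Vonk} treats general finite flat morphisms of semi-stable curves. He describes the maximal section in terms of a skeletal semi-stable model of the morphism, whose existence rests on the stable reduction theorem.

This note proves the main theorem of \cite{GK1} from two observations about a single function, a local equation $y$ for the image of the section in characteristic $p$. First, \emph{the norm of $y$ is a uniformizer of the base field times a unit}. This gives a linear equation for the number of canonical points in any one fibre, and its solution is $1$. Second, \emph{canonical and anti-canonical points approach the same circle from its two sides}. The valuation of a rational function has the same limit from both sides, whereas an extension of the section would produce a rational function for which the limits differ. We therefore need no lifting over the ordinary locus, no overconvergence theorem, no proof that any locus is connected, no classification or reduction of affinoids, and no change of model. From rigid geometry we use only the foundational facts listed in \S\ref{ss:rigid}.

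\medskip

We keep the hypotheses of \cite{GK1}. Let $K$ be a finite extension of $\mathbb{Q}_p$, with ring of integers $\calO$, uniformizer $\varpi$ and residue field $\kappa$, and normalize the valuation of $\overline K$ by $\val(\varpi)=1$. Let $X$ and $Y$ be regular separated schemes, flat and of finite type over $\calO$, of relative dimension one and with connected geometric fibres. Suppose that $X$ is smooth over $\calO$ and that $\pi\colon Y\to X$ is finite flat of degree $e+1$. Suppose further that:
\begin{enumerate}
\item[(i)] $\pi\otimes\kappa$ has a section $s\colon X\otimes\kappa\to Y\otimes\kappa$;
\item[(ii)] $Y\otimes\kappa$ is reduced and singular, with two irreducible components, and its singular points are $\kappa$-rational with completed local ring $\kappa[\![u,u']\!]/(uu')$;
\item[(iii)] each singular point of $Y\otimes\kappa$ is the only point in its fibre under $\pi$.
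\end{enumerate}
Let $\gerX,\gerY$ be the $\varpi$-adic completions and $\pirig\colon\Yrig\to\Xrig$ the morphism of their generic fibres. The measures of singularity $\nu_\gerX,\nu_\gerY$ are recalled in \S\ref{ss:measure}. For an interval $I$, we write $\Xrig I$ and $\Yrig I$ for the loci where they take values in $I$. Throughout,
\[ r=\frac{e}{e+1},\qquad V=\Xrig[0,r). \]
As in \cite{GK1}, a point $Q$ of $\Yrig$ is \emph{canonical}, \emph{too singular} or \emph{anti-canonical} according as $\nu_\gerY(Q)$ is less than, equal to or greater than $r$.

\medskip
\noindent{\bf Theorem A.} \emph{There is a section $\srig\colon V\to\Yrig$ to $\pirig$, with image $\Yrig[0,r)$. It extends to no connected admissible open of $\Xrig$ that properly contains $V$. More generally, $\pirig$ has no section over a connected admissible open that meets both $V$ and its complement.}
\medskip

\noindent This contains Theorem A and Proposition 3.8 of \cite{GK1}. The assumption $e>1$ made there is not needed. The second theorem of \cite{GK1} follows in a few lines from the same preparations, so we include it.

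\medskip
\noindent{\bf Theorem B.} \emph{Suppose $e>1$, and let $w$ be an automorphism of $\gerY$ over $\calO$ that interchanges the two components. For $Q\in\Yrig$ put $v=\nu_\gerX(\pirig Q)$ and $v'=\nu_\gerX(\pirig Q^w)$. Then $Q^w$ and $v'$ are as follows. In particular, $v=0$ if and only if $v'=0$.}
\[
\begin{array}{l|l|l}
Q & Q^w & v'\\ \hline
\text{canonical, } v<1/(e+1) & \text{anti-canonical} & ev\\
\text{canonical, } v=1/(e+1) & \text{too singular} & \ge r\\
\text{canonical, } v>1/(e+1) & \text{canonical} & 1-v\\
\text{too singular} & \text{canonical} & 1/(e+1)\\
\text{anti-canonical} & \text{canonical} & v/e
\end{array}
\]

\medskip
\noindent\emph{Acknowledgments:} The setting and both theorems are due to Goren and Kassaei. Our Lemma~\ref{lem:val} is \cite[Lemma 3.6]{GK1}, and Lemma~\ref{lem:alg}(2) is a cruder form of \cite[Lemma 2.4]{GK1}; both are proved afresh. The idea of splitting all of $\pirig^{-1}(V)$ at once is taken from \cite{GK2}. Lemma~\ref{lem:limit} is the classical continuity of the valuation polygon. What this note adds is the count by norms in Proposition~\ref{prop:exist} and the argument for Proposition~\ref{prop:max}.

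\section{Background material}

\subsection{Rigid analytic input}\label{ss:rigid}
Points of rigid spaces are taken with values in $\overline K$. A rigid space is connected if it has no admissible covering by two disjoint non-empty admissible opens. We use three standard facts about a $K$-affinoid space $\Spm(S)$.
\begin{enumerate}
\item[(R1)] If $\Spm(S)$ is the disjoint union of affinoid subdomains $\Spm(S')$ and $\Spm(S'')$, then $S=S'\times S''$ (Tate's sheaf property, \cite[\S8.2.1]{BGR}).
\item[(R2)] Every affinoid subdomain is a finite union of rational subdomains (Gerritzen--Grauert, \cite[\S7.3.5]{BGR}). Hence every admissible open has an admissible covering by rational subdomains.
\item[(R3)] Every analytic function on a rational subdomain $\{|f_1|,\dots,|f_n|\le|f_0|\}$ is a uniform limit of elements of $S[1/f_0]$. Indeed, $f_0$ has no zero there, and the ring of functions is $S\langle T_1,\dots,T_n\rangle/(f_0T_i-f_i)$ \cite[\S7.2.3]{BGR}.
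\end{enumerate}

\subsection{Equations for the two components}\label{ss:charts}
The image $C$ of $s$ is a smooth component of $Y\otimes\kappa$. Let $C'$ be the other component. Their degrees over $X\otimes\kappa$ add up to $e+1$, so $C'$ has degree $e\geq1$. A singular point $\beta$ equals $s(\pi\beta)$ by (iii). It thus lies on $C$, and also on $C'$ because $C$ is smooth. So the singular points, which we call \emph{nodes}, are the points of $C\cap C'$, and by (ii) the two components are smooth and transversal there.

As $Y$ is regular, the ideal of $C$ is invertible. An invertible module over a semi-local ring is free, and $\pi$ is finite flat. We can therefore cover $\gerX$ by affine opens $\Spf(A)$ with preimage $\Spf(B)$, such that $B$ is free over $A$ and the ideal of $C$ is generated by an element $y\in B$. We call these opens, and also their generic fibres, \emph{charts}. The divisor of $\varpi$ is $C+C'$, and $\pi$ identifies $C$ with $X\otimes\kappa$. Hence
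\[ \varpi=xy,\qquad A/\varpi A\xrightarrow{\ \sim\ }B/yB, \]
where $x\in B$ generates the ideal of $C'$. Choose $t\in A$ with $t\equiv x\pmod y$. By transversality, $x$ and $y$ generate the maximal ideal of the local ring $B_\beta$ at any node $\beta$. So $t\bmod\varpi$ has a simple zero at the image of each node in the chart, and no other zero.

\begin{lem}\label{lem:alg}
In any chart:
\begin{enumerate}
\item the norm $N_{B/A}(y)$ generates the ideal $\varpi A$;
\item at a node $\beta$ we have $t=ax+by^e$, with $a,b$ units of $B_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The determinant of $y\colon B\to B$ generates the zeroth Fitting ideal of the cokernel, and the cokernel is the $A$-module $A/\varpi A$.

(2) The morphism $C'\to X\otimes\kappa$ has degree $e$, and the $\kappa$-rational point $\beta$ is alone in its fibre. The ramification index at $\beta$ is therefore $e$. Since $y$ is a uniformizer of $B_\beta/(x)$, we get $t=ax+by^e$ with $b$ a unit. Reducing modulo $y$ gives $x=ax$ in the discrete valuation ring $B_\beta/(y)$, so $a$ is a unit too.
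\end{proof}

\subsection{The measure of singularity}\label{ss:measure}
For a point $P$ of a chart, and a point $Q$ above that chart, put
\[ \nu_\gerX(P)=\min\{\val t(P),1\},\qquad \nu_\gerY(Q)=\val x(Q)=1-\val y(Q). \]
Both $x$ and $t\bmod \varpi$ are determined up to units, so these functions do not depend on any choice. They are the measures of \cite[\S2.3]{GK1}, with $\nu_\gerX$ truncated at the value where it ceases to be well defined there. The sets $V$ and $\Yrig[0,r)$ are given in charts by $\val t<r$ and $\val x<r$, and so are admissible opens.

\begin{lem}\label{lem:val}
Let $Q\in\Yrig$ and $v=\nu_\gerX(\pirig Q)$.
\begin{enumerate}
\item If $Q$ is canonical, then $v<r$ and $\val y(Q)=1-v$.
\item If $Q$ is anti-canonical, then $v<r$ and $\val y(Q)=v/e$.
\item If $Q$ is too singular, then $v\ge r$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\lambda=\nu_\gerY(Q)$. If $Q$ does not specialize to a node, then $\lambda\in\{0,1\}$, and $v=0$ by (iii), as required. Otherwise the two terms of $t=ax+by^e$ have valuations $\lambda$ and $e(1-\lambda)$ at $Q$. If $\lambda<r$ the first is smaller, and $v=\lambda$. If $\lambda>r$ the second is smaller, and $v=e(1-\lambda)<r$. If $\lambda=r$ both equal $r$.
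\end{proof}

Let $D_\beta$ be the set of points specializing to the node $\beta$.

\begin{lem}\label{lem:limit}
Let $f\in B$ be not identically zero on $D_\beta$. Then $\val f(Q)$ tends to a finite limit as $\nu_\gerY(Q)\to r$, with $Q\in D_\beta$ and $\nu_\gerY(Q)\ne r$.
\end{lem}

\begin{proof}
The ring $B_\beta$ has maximal ideal $(x,y)$ and residue field $\kappa$, so $f$ is given on $D_\beta$ by a power series in $x,y$ over $\calO$. Putting $y=\varpi/x$ gives a non-zero Laurent series $\sum c_mx^m$, convergent for $0<\val x<1$. By convergence, only finitely many $m$ contribute to
\[ \mu(\lambda)=\min_m\,(\val c_m+m\lambda) \]
for $\lambda$ near $r$. Thus $\mu$ is continuous at $r$. Since the slopes $m$ are distinct, the minimum is attained only once when $\lambda\neq r$ is close enough to $r$. For $\nu_\gerY(Q)$ equal to such a $\lambda$ we have $\val f(Q)=\mu(\lambda)$, which tends to $\mu(r)$.
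\end{proof}

\section{Main Theorem}

\noindent We first count the canonical points in a fibre, which gives the section. We then compare a canonical and an anti-canonical point of the same fibre, which gives its maximality.

\begin{prop}\label{prop:exist}
Counted with multiplicity, the fibre of $\pirig$ over a point of $V$ consists of one canonical point and $e$ anti-canonical points. The morphism $\pirig\colon\Yrig[0,r)\to V$ is an isomorphism.
\end{prop}

\begin{proof}
Let $P\in V$ and $v=\nu_\gerX(P)$. Choose a chart containing $P$, and let $Q_0,\dots,Q_e$ be the points above $P$, listed with multiplicity. By Lemma~\ref{lem:val} none is too singular. Say $d$ of them are canonical. Take valuations in $N_{B/A}(y)(P)=\prod_j y(Q_j)$. By Lemmas \ref{lem:alg}(1) and \ref{lem:val},
\begin{equation}\label{eq:count}
1=\sum_{j=0}^e\val y(Q_j)=d(1-v)+(e+1-d)\frac ve .
\end{equation}
This says that $(d-1)(1-v/r)=0$. As $v<r$, we conclude that $d=1$.

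It suffices to prove the second assertion over each affinoid open $\Spm(R)\subset V$ contained in a chart. Its preimage is $\Spm(S)$, where $S=R\otimes_AB$ is free over $R$. The function $f=y^{e+1}/\varpi$ has valuation $(e+1)(r-\nu_\gerY)$, which is nowhere zero on $\Spm(S)$. So the canonical and anti-canonical loci in $\Spm(S)$ are the disjoint affinoid subdomains $\{|f|\le1\}$ and $\{|f|\ge1\}$. Let $S=S'\times S''$ be the corresponding decomposition (R1). The $R$-algebra $S'$ is finite and projective, of rank $d=1$ at every point. Hence $R\to S'$ is an isomorphism.
\end{proof}

\begin{prop}\label{prop:max}
Let $U\subset\Xrig$ be an admissible open over which $\pirig$ has a section $\sigma$. Then $\{U\cap V,\ U\setminus V\}$ is an admissible covering of $U$.
\end{prop}

\begin{proof}
By (R2), $U$ has an admissible covering by rational subdomains $W$ of charts. We claim that for each $W$ there is a rational number $r'<r$ such that $\nu_\gerX\le r'$ on $W\cap V$. The proposition follows, because $W\cap V$ and $W\setminus V$ are then the affinoid subdomains $\{\val t\le r'\}$ and $\{\val t\ge r\}$ of $W$.

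If the claim fails, there are points $P_n\in W\cap V$ with $v_n=\nu_\gerX(P_n)\to r$. Passing to a subsequence, we may suppose that they all specialize to the image of one node $\beta$. Put $Q_n=\sigma(P_n)$. By Proposition~\ref{prop:exist} we can choose $Q_n'$ above $P_n$ so that one of $Q_n,Q'_n$ is canonical and the other anti-canonical. Both lie in $D_\beta$ by (iii). Their measures of singularity are $v_n$ and $1-v_n/e$ in some order, and these tend to $r$ without being equal to it.

By (R3) there are $g,h\in A$, with $h$ nowhere zero on $W$, such that $\sigma^*y-g/h$ has valuation at least $1$ throughout $W$. Thus $F=y-g/h$ satisfies
\[ \val F(Q_n)\ge1 . \]
On the other hand, $g/h$ is constant on fibres, so $F(Q_n')-F(Q_n)=y(Q'_n)-y(Q_n)$. The two values of $y$ have valuations $v_n/e$ and $1-v_n$, and $v_n/e<1-v_n$. Therefore
\[ \val F(Q_n')=\frac{v_n}{e}\longrightarrow\frac1{e+1}<1 . \]
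But Lemma~\ref{lem:limit}, applied to $hy-g$ and to $h$, shows that $\val F(Q_n)$ and $\val F(Q_n')$ have the same limit. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\srig$ be the inverse of the isomorphism of Proposition~\ref{prop:exist}. By Proposition~\ref{prop:max}, a connected admissible open over which $\pirig$ has a section lies either in $V$ or in its complement. In particular it cannot properly contain $V$.
\end{proof}

\begin{rmk}
The section of \cite{GK1} also takes values in $\Yrig[0,r)$, so it is equal to $\srig$. Its congruence with $s$ \cite[Prop.~3.10]{GK1} can be read off directly. Let $P\in V$ be defined over a finite extension $L$ of $K$, and put $Q=\srig(P)$. By Lemma~\ref{lem:val}, $y(Q)$ generates the ideal $(\varpi/t(P))$ of $\calO_L$. Modulo this ideal, $Q$ is thus a point of $C$ above $P$, that is, it equals $s(P)$.
\end{rmk}

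\section{Adding an involution}

\noindent We now prove Theorem B. The automorphism $w$ pulls a local equation of $C'$ back to a local equation of $C$. Hence, as in \cite[Lemma 4.2]{GK1},
\[ \nu_\gerY(Q^w)=\val y(Q)=1-\nu_\gerY(Q). \]
If $Q$ is canonical, this number is $1-v$ by Lemma~\ref{lem:val}. It is greater than, equal to or less than $r$ according as $v$ is less than, equal to or greater than $1/(e+1)$. If $Q$ is too singular it is $1/(e+1)$, and if $Q$ is anti-canonical it is $v/e<1/(e+1)$; both are less than $r$, since $e>1$. This gives the middle column of the table. Lemma~\ref{lem:val}, applied to $Q^w$, then gives the last column. \qed

\section{Applications}

\noindent Hypotheses (i)--(iii) are verified in \cite[\S5]{GK1} for Shimura curves with Iwahori level at a prime $\mathfrak p$ where the quaternion algebra splits, and with small enough level away from $\mathfrak p$. One works with connected components after an unramified base change, and $e$ is the cardinality of the residue field of $\mathfrak p$. Our hypotheses are the same, so those applications carry over unchanged.

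For modular curves we have $e=p$, a point $Q$ is an elliptic curve with a subgroup $H$ of order $p$, and $\val y(Q)$ is the invariant usually called the degree of $H$. The first equality in \eqref{eq:count} then says that the degrees of the $p+1$ subgroups add up to $1$. This is a familiar consequence of the formulas of Katz and Lubin. Here it is obtained first, from the section $s$ alone, and the canonical subgroup is deduced from it.

\end{document}
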